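# Isospectral deformations from negative to mixed curvature in low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many dimensions does it take to change the local geometry of a negatively curved manifold with boundary while keeping its spectrum, and must the curvature stay negative? Gordon and Szabo found locally homogeneous deformations in dimensions $n\ge 8$, and expected that the sign of the curvature could change along a deformation. We construct locally homogeneous isospectral deformations in dimensions $n\ge7$, and inhomogeneous ones in dimension $6$. They can be chosen with curvature arbitrarily close to $-1$, or so as to pass from negative curvature to curvature of both signs. We also obtain isospectral pairs of both kinds in dimension $4$, and an isospectral deformation of a closed $5$-manifold that destroys constant scalar curvature.

## Introduction

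The Laplace spectrum of a compact Riemannian manifold determines certain averages of its curvature. To show that it fails to detect a pointwise curvature condition, one needs isospectral manifolds with different local geometry. Throughout, *isospectral* means both Dirichlet and Neumann isospectral when there is a boundary. A metric has *mixed curvature* if its sectional curvature takes both signs. Two manifolds are *nowhere locally isometric* if no nonempty open subset of one is isometric to an open subset of the other.

The first isospectral manifolds with different local geometry are due to Szabo [Sz]. Gordon's torus method [G1] then produced continuous families, with boundary in dimensions $n\ge7$ [GW] and closed in dimensions $n\ge6$ [GGSWW]. Later work of Gordon [G2] and Schueth [S1, S2] reached balls and spheres. It also gave pairs in dimension $4$ (closed) and dimension $5$ (with boundary). See [S2, 3.4] for a survey. To our knowledge these four dimension bounds have not been lowered since.

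Closed negatively curved manifolds admit no nontrivial isospectral deformations [GK, CS]. Gordon and Szabo [GS, Theorem 2.2] showed that this fails in the presence of a boundary. In each dimension $n\ge8$ they gave isospectral deformations of locally homogeneous, negatively curved manifolds that are not locally isometric. Their inhomogeneous families begin in dimension $7$. They also found a $12$-dimensional isospectral pair with one member of negative and one of mixed curvature. They left open whether this change of sign can occur along a continuous deformation [GS, Introduction and Remark 2.3].

We construct the following examples. In each of them, distinct members are nowhere locally isometric.

(i) For every $n\ge7$ and $\varepsilon>0$, a continuous isospectral family of locally homogeneous $n$-manifolds with boundary whose sectional curvatures lie in $[-1-\varepsilon,-1+\varepsilon]$ (Theorem 2.4). After rescaling, this contains the theorem of Gordon and Szabo. Their locally homogeneous metrics are never better than quarter-pinched, since they have planes of curvature $-c^2$ and $-c^2/4$.

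(ii) For every $n\ge7$, a continuous isospectral family of locally homogeneous $n$-manifolds with boundary that passes from strictly negative to mixed curvature (Theorem 2.4). This answers the question above.

(iii) Families of both kinds in dimension $6$, without local homogeneity (Theorem 3.2).

(iv) For every $n\ge4$, isospectral pairs with boundary whose curvatures are arbitrarily close to $-1$, and pairs with one member of negative and one of mixed curvature (Theorem 3.4).

(v) A continuous isospectral family on the closed $5$-manifold $S^3\times T^2$ in which exactly one metric has constant scalar curvature (Theorem 3.5). The corresponding example in [GS] is a pair in dimension $8$.

Examples (iii), (iv) and (v) each lower one of the dimension bounds above by one, even if curvature conditions are ignored.

The isospectrality criterion we use is that of [GS, Theorem 1.2], in the form given by Schueth [S2, Theorem 1.6]. What is new is the data to which it is applied. The families of [GW, GGSWW, GS] come from isospectral pencils of skew-symmetric matrices, which need a space of dimension at least $5$. We use pencils of *vectors* in $\mathbf C^2$. The group $U(2)$ is transitive on unit vectors, so all real $2$-planes look alike when examined one vector at a time. It is not transitive on real $2$-planes, which are distinguished by their Kähler angle. That angle is our deformation parameter.

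We do not claim that our dimensions are optimal. Our solvable groups differ from those of [GS], and we do not decide whether the curvature changes sign within their particular families.

## Section 1. Technique for constructing the metrics and computing their curvature

**1.1 Background and Notation.** Fix a lattice $\mathcal L\subset\mathbf R^2$ and let $T=\mathbf R^2/\mathcal L$, with coordinate $z$. Let $(Q,h)$ be a compact Riemannian manifold, with or without boundary, and let $w$ be a positive smooth function on $Q$. An $\mathbf R^2$-valued $1$-form $\lambda$ on $Q$ defines a metric
$$g_\lambda=h+w^2|dz+\lambda|^2$$
on $Q\times T$. For a linear map, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert–Schmidt norm.

The next statement is a special case of the criterion cited in the Introduction. We include the short proof.

**1.2 Proposition** ([GS], [S2]). *Suppose that for each $\mu\in\mathbf R^2$ there is an isometry $\Phi_\mu$ of $(Q,h)$ with $w\circ\Phi_\mu=w$ and $\Phi_\mu^*\langle\mu,\lambda'\rangle=\langle\mu,\lambda\rangle$. Then $g_\lambda$ and $g_{\lambda'}$ are isospectral, and so are the metrics they induce on the boundary.*

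*Proof.* Both metrics have volume measure $w^2\,dv_h\,dz$. The spaces $L^2$, $H^1$ and $H^1_0$ split orthogonally into subspaces of functions $u=f\,e^{i\langle\mu,z\rangle}$. Here $f$ is a function on $Q$ and $\langle\mu,\mathcal L\rangle\subset2\pi\mathbf Z$. For such $u$,
$$|du|^2_{g_\lambda}=\big|df-if\langle\mu,\lambda\rangle\big|_h^2+w^{-2}|\mu|^2|f|^2 .$$
Replace $f$ by $f\circ\Phi_\mu$ in each summand. This defines a unitary map of $L^2$ that preserves $H^1$ and $H_0^1$ and carries the energy of $g_{\lambda'}$ to that of $g_\lambda$. The min-max principle gives the first claim. The same argument applied to $\partial Q$ gives the second. ∎

**1.3 Notation.** Regard $\mathbf C^2$ as a real Euclidean space and let $J$ be multiplication by $i$. For $\theta\in[0,\pi/2]$ put
$$v_1=(1,0),\qquad v_2=(i\cos\theta,\sin\theta),\qquad B_\theta x=(\langle x,v_1\rangle,\langle x,v_2\rangle)\in\mathbf R^2 .$$
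We write $B=B_\theta$ when $\theta$ is fixed. Then $\Pi=B^*B$ is the orthogonal projection onto the plane $P$ spanned by $v_1,v_2$. If $J_0$ is rotation of $\mathbf R^2$ by $\pi/2$, then
$$BB^*=I,\qquad BJB^*=\cos\theta\,J_0. \tag{1.1}$$

**1.4 Lemma.**

(a) *Given $\theta,\theta'$ and $\mu\in\mathbf R^2$, there is $A\in U(2)$ with $\langle\mu,B_{\theta'}Ax\rangle=\langle\mu,B_\theta x\rangle$ for all $x$.*

(b) *The restriction of $BJ$ to $P^\perp$ is $\sin\theta$ times a linear isometry onto $\mathbf R^2$.*

(c) *For real $k$, the map $G=B(k+J)$ satisfies $GG^*=(k^2+1)I$ and $G\Pi G^*=(k^2+\cos^2\theta)I$.*

*Proof.* (a) The vectors $B_\theta^*\mu$ and $B_{\theta'}^*\mu$ both have length $|\mu|$. Choose $A$ taking the first to the second.

(b) By (1.1), the map $L=BJ(I-\Pi)$ satisfies $LL^*=\sin^2\theta\,I$.

(c) Use $(k+J)(k-J)=k^2+1$ and $GB^*=k+\cos\theta\,J_0$. ∎

**1.5 Notation.** Let $(F,g_F)$ be a Riemannian manifold of dimension $n-3$. Let $\lambda_t$, $t\in\mathbf R$, be a smooth family of *closed* $\mathbf R^2$-valued $1$-forms on $F$. On $\mathbf R\times F\times T$ consider
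$$g=dt^2+e^{2t}\big(g_F+|dz+\lambda_t|^2\big). \tag{1.2}$$
Over a compact domain $Q\subset\mathbf R\times F$ this has the form in 1.1, with $h=dt^2+e^{2t}g_F$ and $w=e^t$.

Let $\Sigma_t=\{t\}\times F\times T$. We identify its tangent spaces isometrically with $T_xF\oplus\mathbf R^2$ by
$$\sigma(X,Z)=e^t\,(X,\;Z+\lambda_t(X)).$$
A dot denotes $\partial/\partial t$. Put $\beta=\dot\lambda_t:T_xF\to\mathbf R^2$, and define
$$S=\begin{pmatrix}I&\frac12\beta^*\\ \frac12\beta&I\end{pmatrix},\qquad
N=\begin{pmatrix}I+\frac34\beta^*\beta&\beta^*+\frac12\dot\beta^*\\ \beta+\frac12\dot\beta&I-\frac14\beta\beta^*\end{pmatrix}.$$
Finally, at the point $(t,x)$, let
$$r=e^{-2t}\max|K_F|+e^{-t}\|\nabla\beta\|.$$
Here $K_F$ is the sectional curvature of $F$ (zero if $\dim F=1$), and $\|\nabla\beta\|=\max_{|X|=1}\|\nabla^F_X\beta\|$.

Every tangent $2$-plane has a basis $U$, $\cos\phi\,\partial_t+\sin\phi\,V$, where $U,V$ are orthonormal and tangent to $\Sigma_t$.

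**1.6 Proposition.** *The metric (1.2) has the following curvature.*

(a) *The plane just described has sectional curvature*
$$K=-\cos^2\phi\,\langle NU,U\rangle-\sin^2\phi\,\big(\langle SU,U\rangle\langle SV,V\rangle-\langle SU,V\rangle^2\big)+E,$$
*where $|E|\le r$, and $E=0$ if $\phi=0$. Planes tangent to $T$ have curvature $-1$.*

(b) $\mathrm{scal}=-n(n-1)+e^{-2t}\,\mathrm{scal}_F-\frac12|\beta|^2$.

(c) *Suppose $r=0$, and put $G=(n-1)\beta+\dot\beta$. Then $\mathrm{Ric}+(n-1)I$ acts on $\partial_t$ by the scalar $-\frac12|\beta|^2$, and on $T\Sigma_t$ by*
$$-\frac12\begin{pmatrix}\beta^*\beta&G^*\\ G&-\beta\beta^*\end{pmatrix}.$$

*Proof.* We have $\dot\sigma=D\sigma$, where
$$D=\begin{pmatrix}I&0\\ \beta&I\end{pmatrix},\qquad S=\tfrac12(D+D^*).$$
Differentiating the slice metric $\langle\sigma\,\cdot,\sigma\,\cdot\rangle$ shows that the shape operator $U\mapsto\nabla_U\partial_t$ is $\sigma^{-1}S\sigma$. The Riccati equation gives
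$$R(\cdot,\partial_t)\partial_t=-\partial_t(\sigma^{-1}S\sigma)-(\sigma^{-1}S\sigma)^2=-\sigma^{-1}\big(\dot S+[S,D]+S^2\big)\sigma .$$
Since $[S,D]=\frac12\operatorname{diag}(\beta^*\beta,-\beta\beta^*)$, the expression in the last parentheses equals $N$.

Now fix $t$ and write $\lambda_t=d\xi$ locally. In the coordinates $(x,z+\xi(x))$, the slice $\Sigma_t$ is the product of $F$ with a flat plane, scaled by $e^t$. Moreover $\sigma$ becomes $e^t$ times the product splitting. So the intrinsic curvature of $\Sigma_t$ is at most $e^{-2t}\max|K_F|$ in absolute value, and it vanishes on planes tangent to $T$. Also $\|\nabla_US\|\le\frac12e^{-t}\|\nabla\beta\|$ for unit $U$. The Codazzi equation therefore gives
$$|\langle R(U,V)\partial_t,U\rangle|\le e^{-t}\|\nabla\beta\|.$$
This term enters $K$ with a coefficient of size $|2\sin\phi\cos\phi|\le1$. Together with the Gauss equation, this proves (a).

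Next, $\mathrm{Ric}(\partial_t,\partial_t)=-\operatorname{tr}N=-(n-1)-\frac12|\beta|^2$. By the Gauss equation, the tangential block of $\mathrm{Ric}$ is
$$\mathrm{Ric}_{\Sigma_t}-N-(\operatorname{tr}S)S+S^2=\mathrm{Ric}_{\Sigma_t}-\dot S-[S,D]-(n-1)S.$$
Taking the trace gives (b). If $r=0$, then $\mathrm{Ric}_{\Sigma_t}=0$ and the mixed block vanishes by the Codazzi equation. This gives (c). ∎

**1.7 Corollary.** *At a point where $\|\beta\|\le1$:*

(a) *every plane satisfies $|K+1|\le2\|\beta\|+\frac12\|\dot\beta\|+r$;*

(b) *if $N\ge cI$ with $c\ge0$, then every plane satisfies $K\le-\min(c,\frac14)+r$;*

(c) *if $N$ has a negative eigenvalue, then there are planes of both signs of curvature.*

*Proof.* The eigenvalues of $S$ lie within $\frac12\|\beta\|$ of $1$. So the determinant in 1.6(a) is at least $\frac14$ and differs from $1$ by at most $\frac54\|\beta\|$. Also $\|N-I\|\le\frac74\|\beta\|+\frac12\|\dot\beta\|$. This gives (a) and (b). For (c), use a plane with $\phi=0$ and a plane tangent to $T$. ∎

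## Section 2. Locally homogeneous examples

**2.1 Notation.** Let $n\ge7$, and let $F=\mathbf C^2\oplus\mathbf R^{n-7}$ with the Euclidean metric. Extend $J$ and $B_\theta$ by zero on the second summand, and let $U(2)$ act trivially there. For $0<b\le1$, let $g_{b,\theta}$ be the metric (1.2) with
$$\lambda_t=-b\,B_\theta Je^{tJ}dx,\qquad\text{so that}\qquad \beta=b\,B_\theta e^{tJ},\quad\dot\beta=b\,B_\theta Je^{tJ}.\tag{2.1}$$
Here $r=0$. Let $Q$ be the closed Euclidean unit ball in $\mathbf R\times F$, and let $M=Q\times T$.

The lift of $g_{b,\theta}$ to $\mathbf R\times F\times\mathbf R^2$ is invariant under translations in $x$ and $z$, and under
$$(t,x,z)\mapsto(t+s,\;e^{-s}e^{-sJ}x,\;e^{-s}z).$$
These maps generate a simply transitive solvable group $\mathbf R\ltimes\mathbf R^{n-1}$. Hence $(M,g_{b,\theta})$ is locally homogeneous. For such groups, the role of the operators $S$ and $N$ in deciding negative curvature goes back to Heintze [H].

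**2.2 Lemma.** *For $g_{b,\theta}$ we have $\operatorname{tr}\big((\mathrm{Ric}+(n-1)I)^3\big)=\frac34b^4\sin^2\theta-b^6$.*

*Proof.* Apply 1.6(c) at $t=0$. There $\beta^*\beta=b^2\Pi$, $\beta\beta^*=b^2I$ and $G=bB(n-1+J)$. By 1.4(c),
$$\operatorname{tr}\begin{pmatrix}b^2\Pi&G^*\\G&-b^2I\end{pmatrix}^3=2b^6-2b^6+3b^2\operatorname{tr}(G\Pi G^*)-3b^2\operatorname{tr}(GG^*)=-6b^4\sin^2\theta .$$
Multiply by $-\frac18$, and add the contribution $(-b^2)^3$ of $\partial_t$. ∎

**2.3 Lemma.** *Let $b=1$. The eigenvalues of $N$ do not depend on the point. The least of them has the same sign as $1-3\sin^2\theta$.*

*Proof.* Conjugation by $e^{tJ}\oplus I$ reduces us to $t=0$. There
$$N=\begin{pmatrix}H&C^*\\C&\frac34I\end{pmatrix},\qquad H=I+\tfrac34\Pi,\qquad C=\tfrac12B(2+J).$$
The block $H$ is positive definite, with $H^{-1}=I-\frac37\Pi$. By 1.4(c), its Schur complement is
$$\tfrac34I-CH^{-1}C^*=\Big(\frac34-\frac54+\frac37\cdot\frac{4+\cos^2\theta}{4}\Big)I=\frac{1-3\sin^2\theta}{28}\,I .$$
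Since $N$ is congruent to the direct sum of $H$ and this matrix, the lemma follows. ∎

**2.4 Theorem.** *Let $n\ge7$ and $0<b\le1$. The metrics $g_{b,\theta}$, $0\le\theta\le\pi/2$, form a continuous family of locally homogeneous metrics on the compact $n$-manifold with boundary $M$. They have the following properties.*

(a) *They are isospectral, with isospectral boundaries, and are pairwise nowhere locally isometric.*

(b) *Their sectional curvatures lie in $[-1-\frac52b,\,-1+\frac52b]$.*

(c) *For $b=1$, the curvature is strictly negative if $\sin^2\theta<\frac13$. It is nonpositive, with some planes of zero curvature, if $\sin^2\theta=\frac13$. It is mixed if $\sin^2\theta>\frac13$.*

*Proof.* Given $\theta,\theta'$ and $\mu$, take $A$ from 1.4(a) and put $\Phi_\mu(t,x)=(t,Ax)$. This map preserves $Q$, $h$ and $w$. Because $A$ commutes with $J$,
$$\Phi_\mu^*\langle\mu,B_{\theta'}Je^{tJ}dx\rangle=\langle\mu,B_{\theta'}AJe^{tJ}dx\rangle=\langle\mu,B_\theta Je^{tJ}dx\rangle .$$
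Proposition 1.2 gives isospectrality. The curvature invariant in Lemma 2.2 is constant on $M$ and strictly increasing in $\theta$. This completes (a).

Part (b) is 1.7(a), with $\|\beta\|=\|\dot\beta\|=b$ and $r=0$. Part (c) follows from Lemma 2.3, from 1.7(b) and (c), and from the case $\phi=0$ of 1.6(a). ∎

## Section 3. Locally inhomogeneous examples

As in [GS, Section 3], we save a dimension by passing to a hypersurface. To separate the resulting metrics we use the following extension theorem [KN, Chapter VI, Corollary 6.4]:

> An isometry between nonempty connected open subsets of complete, simply connected, real analytic Riemannian manifolds extends to a global isometry.

**3.1 Notation.** Let $F=S^3$ be the unit sphere of $\mathbf C^2$, and let $\lambda_t$ be the restriction of the form (2.1). Write $g'_{b,\theta}$ for the resulting metric (1.2). For $a\ge0$, let
$$M_a=[a,a+1]\times S^3\times T.$$

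**3.2 Theorem.** *On the $6$-manifold $M_a$ the following hold.*

(a) *For fixed $b\in(0,1]$, the metrics $g'_{b,\theta}$, $0\le\theta\le\pi/2$, are isospectral and pairwise nowhere locally isometric.*

(b) *Their sectional curvatures satisfy $|K+1|\le\frac52b+2e^{-a}$.*

(c) *If $b=1$ and $a$ is large, the curvature is strictly negative for $\sin^2\theta\le\frac14$ and mixed for $\sin^2\theta>\frac13$.*

*Proof.* The maps $\Phi_\mu$ in the proof of 2.4 preserve $[a,a+1]\times S^3$, so the metrics are isospectral.

Let $\hat\beta$ and $\hat N$ be the operators of Section 2 for $n=7$. At $x\in S^3$, the map $\beta$ is the restriction of $\hat\beta$ to $x^\perp$. A linear function $\ell$ on $S^3$ has Hessian $-\ell g_F$, so $\|\nabla\beta\|\le b$. Hence $r\le2e^{-a}$ on $M_a$, and (b) follows from 1.7(a).

For (c), let $U=(X,Z)$ with $X\perp x$. Since $|\beta^*Z|^2=|\hat\beta^*Z|^2-\langle\hat\beta^*Z,x\rangle^2$, we have
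$$\langle NU,U\rangle=\langle\hat NU,U\rangle+\tfrac14\langle\hat\beta^*Z,x\rangle^2. \tag{3.1}$$
By Lemma 2.3 and compactness, there is $c>0$ with $\hat N\ge cI$ whenever $\sin^2\theta\le\frac14$. By (3.1), $N\ge cI$ as well. So 1.7(b) gives negative curvature once $2e^{-a}<\min(c,\frac14)$.

If $\sin^2\theta>\frac13$, fix $t\in[a,a+1]$ and choose $U=(X,Z)$ with $\langle\hat NU,U\rangle<0$. There is a unit vector $x\in\mathbf C^2$ orthogonal to both $X$ and $\hat\beta^*Z$. At this $x$, (3.1) gives $\langle NU,U\rangle<0$, and 1.7(c) applies.

It remains to separate the metrics. The lift of $g'_{b,\theta}$ to $\mathbf R\times S^3\times\mathbf R^2$ is real analytic. It is complete, because $|dt|=1$ and each slab $t_1\le t\le t_2$ has a compact quotient. By the extension theorem, it suffices to recover $\theta$ from the isometry class of this simply connected manifold.

Put $f=|Be^{tJ}x|^2$, so that $|\beta|^2=b^2(2-f)$. By 1.6(b),
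$$\rho:=\mathrm{scal}-\inf\mathrm{scal}=6e^{-2t}+\tfrac12b^2f .$$
Write $e^{tJ}x=y'+y''$ with $y'\in P$ and $y''\in P^\perp$. Then $f=|y'|^2$ and $\dot f=2\langle By',BJy''\rangle$. By 1.4(b),
$$\dot f^{\,2}\le4\sin^2\theta\,f(1-f),$$
and equality is attained for any prescribed values of $t$ and $f\in[0,1]$.

The gradient of $f$ on the unit sphere has squared length $4f(1-f)$. Therefore
$$|d\rho|^2=\big(\tfrac12b^2\dot f-12e^{-2t}\big)^2+b^4e^{-2t}f(1-f)=\tfrac14b^4\dot f^{\,2}+O(\rho^{3/2})$$
as $\rho\to0$, because $e^{-2t}$ and $f$ are both $O(\rho)$. The main term is at most $2b^2\sin^2\theta\cdot\rho$. This bound is asymptotically attained at points of equality above with $f\to0$ and $e^{-2t}=f^2$. Hence
$$\limsup_{\rho\to0}\frac{|d\rho|^2}{\rho}=2b^2\sin^2\theta .$$
The left side is an isometry invariant, and it determines $\theta$. ∎

If we ask only for pairs, the sphere can be replaced by a circle.

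**3.3 Notation.** Let $n\ge4$. Let $F$ be the product of $\mathbf R/2\pi\mathbf Z$, with coordinate $x$, and a flat torus of dimension $n-4$. Identify $\mathbf R^2$ with $\mathbf C$. Put $\omega=\frac54$, and for $0<b\le1$ define
$$\gamma_t=\frac{b}{2i\omega}e^{i\omega t}dx,\qquad\zeta_t=e^{ix}\gamma_t,\qquad\lambda^+_t=\gamma_t+\zeta_t,\qquad\lambda_t^-=\gamma_t+\overline{\zeta_t}.$$
These forms are closed on $F$. Let $g_b^\pm$ be the corresponding metrics (1.2) on $[a,a+1]\times F\times T$, where $a\ge0$. Differentiating in $t$ gives
$$\beta^+=b\cos(x/2)\,e^{i(\omega t+x/2)}dx,\qquad\beta^-=b\cos(\omega t+x/2)\,e^{-ix/2}dx. \tag{3.2}$$

**3.4 Theorem.** *The metrics $g_b^+$ and $g_b^-$ are isospectral and nowhere locally isometric. Both satisfy $|K+1|\le4b$. If $b=1$ and $a$ is large, then $g_b^+$ has strictly negative curvature and $g_b^-$ has mixed curvature.*

*Proof.* We have $\langle\mu,\lambda\rangle=\operatorname{Re}(\bar\mu\lambda)$. Choose $\alpha$ with $e^{i\alpha}\mu=\bar\mu$, and let $\Phi_\mu$ be the rotation $x\mapsto x+\alpha$. It fixes $\gamma$, and
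$$\Phi_\mu^*\operatorname{Re}(\bar\mu\bar\zeta)=\operatorname{Re}(\mu e^{i\alpha}\zeta)=\operatorname{Re}(\bar\mu\zeta).$$
So Proposition 1.2 applies.

By 1.6(b) and (3.2),
$$\mathrm{scal}^\pm=-n(n-1)-\tfrac14b^2(1+\cos\psi^\pm),\qquad\psi^+=x,\quad\psi^-=x+2\omega t .$$
A local isometry would match the functions $\cos\psi^\pm$. On the dense set where $\sin\psi^\pm\neq0$, it would then match $|d\psi^\pm|^2$. This is impossible, since
$$|d\psi^+|^2=e^{-2t}\le1,\qquad|d\psi^-|^2=e^{-2t}+4\omega^2>1.$$

For both metrics, $\|\beta\|\le b$, $\|\dot\beta\|\le\frac54b$ and $r\le\frac12be^{-a}$. The pinching follows from 1.7(a).

Now let $b=1$. At a given point, write $\beta=p\,u\,dx$ and $\beta+\frac12\dot\beta=(c_1+ic_2)u\,dx$, where $u$ is a unit complex number and $p,c_1,c_2$ are real. The operator $N$ is the identity on the $n-4$ extra directions. In the basis $\partial_x,u,iu$ of the remaining directions,
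$$N=\begin{pmatrix}1+\frac34p^2&c_1&c_2\\c_1&1-\frac14p^2&0\\c_2&0&1\end{pmatrix}.$$
The lower $2\times2$ block is positive definite, with Schur complement
$$\delta=1+\tfrac34p^2-\frac{c_1^2}{1-p^2/4}-c_2^2 .$$

For $g_1^+$ we have $p=c_1=\cos(x/2)$ and $c_2=\frac58p$. Thus
$$\delta\ge1-\big(\tfrac43+\tfrac{25}{64}-\tfrac34\big)p^2\ge\tfrac5{192}.$$
The matrix depends only on $p\in[-1,1]$, so $N\ge cI$ for some $c>0$ independent of $a$. By 1.7(b), the curvature is negative for large $a$.

For $g_1^-$, put $\chi=\omega t+x/2$. Then $p=\cos\chi$, $c_1=\cos\chi-\frac58\sin\chi$ and $c_2=0$. Every slice contains a point with $(\cos\chi,\sin\chi)=(\frac45,-\frac35)$. At such a point,
$$\delta=\tfrac{37}{25}-\tfrac{25}{21}\big(\tfrac{47}{40}\big)^2<0 .$$
By 1.7(c), the curvature is mixed. ∎

We finish with a closed example. As in [GGSWW], the metrics are told apart by the range of the scalar curvature. On $S^3\subset\mathbf C^2$, let $\eta=\langle Jx,dx\rangle$, and let $h=g_{S^3}-\frac12\eta^2$. This is a $U(2)$-invariant Berger metric.

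**3.5 Theorem.** *The metrics*
$$g_\theta=h+|dz+(B_\theta x)\,\eta|^2,\qquad0\le\theta\le\pi/2,$$
*on the closed $5$-manifold $S^3\times T$ are isospectral and pairwise nowhere locally isometric. The scalar curvature of $g_\theta$ has range $[5-\sin\theta,\,5+\sin\theta]$. In particular, it is constant only for $\theta=0$.*

*Proof.* The group $U(2)$ preserves $h$ and $\eta$. So isospectrality follows from 1.4(a) and Proposition 1.2.

The torus fibers are flat and totally geodesic. O'Neill's formula [B, 9.37] then gives
$$\mathrm{scal}=\mathrm{scal}_h-\tfrac12\sum_{k=1}^2|d(\ell_k\eta)|_h^2,\qquad\ell_k=\langle x,v_k\rangle,$$
where the wedge product of two orthonormal covectors has norm $1$.

Take a local $h$-orthonormal coframe $e^1,e^2,\eta/\sqrt2$ with $d\eta=2e^1\wedge e^2$. O'Neill's formula for the Hopf fibration gives $\mathrm{scal}_h=8-1=7$. The forms $d\ell_k\wedge\eta$ and $\ell_k\,d\eta$ are orthogonal, so
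$$|d(\ell_k\eta)|_h^2=2\big(1-\langle x,v_k\rangle^2-\langle Jx,v_k\rangle^2\big)+4\langle x,v_k\rangle^2 .$$
Summing over $k$ gives $\mathrm{scal}=5-(|Bx|^2-|BJx|^2)$. For $x=(x_1+ix_2,\,x_3+ix_4)$,
$$|Bx|^2-|BJx|^2=\sin\theta\,\Big[\sin\theta\,(x_1^2-x_4^2+x_3^2-x_2^2)+2\cos\theta\,(x_1x_4+x_2x_3)\Big].$$
The quadratic form in brackets has eigenvalues $\pm1$. This gives the stated range.

The universal covers are complete and real analytic, and their scalar curvatures have different ranges for different $\theta$. By the extension theorem, the metrics are pairwise nowhere locally isometric. ∎
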